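\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Stable equivalence of open books]{Stable equivalence of open books on odd dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the uniqueness of open books on a closed connected oriented manifold $M$ of dimension $2k+1 \geq 7$ whose pages are simple, that is, built from handles of index at most $k$. We show that two simple pages become isotopic after Hopf plumbings if and only if a difference class in $H_1(M;\Z)$ vanishes. This extends the theorem of Giroux and Goodman on $3$--manifolds to higher dimensions, with no assumption on the fundamental group. Furthermore, positive plumbings suffice if and only if, in addition, a sign attached to the two pages is the same, and all values of these invariants occur. As an application, we show that every compact connected oriented $(2k+2)$--manifold built from handles of index at most $k+1$ admits a Lefschetz fibration over the disk with only positive critical points.
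\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Every closed oriented $3$--manifold carries an open book structure. Such a structure is never unique, since plumbing a positive or negative Hopf band to a page yields a page of a new open book on the same manifold. Harer \cite{Ha} asked whether all fibered links in $S^3$ arise from the unknot by this operation and its inverse, and Giroux and Goodman \cite{GG} showed that they do. More generally, they proved that two open books on a closed oriented $3$--manifold become isotopic after Hopf plumbings if and only if their plane fields are homologous. If only positive Hopf bands are allowed, then the equivalence classes correspond to contact structures \cite{Gi}.

Open books exist on closed manifolds of every higher odd dimension $2k+1$ as well \cite{Wi, La, Qu}, and Saeki \cite{Sa} has given a new proof of this by means of generic maps to the plane. The pages can be taken to be \emph{simple}, that is, to have no handles of index greater than $k$. Milnor fibers of isolated complex hypersurface singularities and the Weinstein pages of \cite{Gi} are also simple. Hopf plumbing makes sense in all these dimensions (see \S\ref{section2}), so Harer's question has the following higher dimensional form.

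\begin{problem}\label{prob1}
Let $M$ be a closed oriented manifold of dimension $2k+1 \geq 7$. When do two simple pages in $M$ become isotopic after Hopf plumbings? When do positive Hopf plumbings suffice?
\end{problem}

For $M = S^{2k+1}$, Lines \cite{Li} proved that every simple fibered knot is obtained from the unknot by plumbing and deplumbing. Neumann and Rudolph \cite{NR} found a $\Z/2$--valued invariant of fibered links in spheres, given by the sign of the determinant of the Seifert form. Simple open books on highly connected manifolds were studied through algebraic invariants by Massago, Neto and Saeki \cite{MNS}, and plumbing in arbitrary manifolds was developed by Ozbagci and Popescu-Pampu \cite{OP}. Breen, Honda and Huang \cite{BHH} extended the Giroux correspondence to higher dimensions; it compares open books that support one and the same contact structure. To the best of our knowledge, Problem~\ref{prob1} has remained open for general $M$, even in the simply connected case.

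In this paper we solve Problem~\ref{prob1} for every $M$. We attach a sign $\varepsilon(P)$ to each simple page $P$, and a class $d(P,P') \in H_1(M;\Z)$ to each pair of simple pages. Our main result, Theorem~\ref{thm:main}, says that $P$ and $P'$ become isotopic after Hopf plumbings if and only if $d(P,P')=0$. They become isotopic after positive Hopf plumbings if and only if, moreover, $\varepsilon(P)=\varepsilon(P')$. All values of the invariants occur. Thus, if $H_1(M;\Z)=0$, then there is exactly one class under Hopf plumbing, and there are exactly two under positive Hopf plumbing. As in \cite{Ha}, the objects being compared are the embedded pages. When $M$ is simply connected, the same statements hold for the fibrations (Corollary~\ref{cor:sc}).

Our method has a parallel in Saeki's existence proof \cite{Sa}. He modifies a generic map by \emph{always-realizable} moves, which can be performed whatever the rest of the map looks like, and he proceeds in two stages. First, he puts the folds below the middle index in order, one index at a time. Then, at the middle index, where this ordering argument fails, he creates new folds which allow the old ones to be rearranged. The inverse image of a ray in the plane is a hypersurface, and the folds met by the ray are its handles. Our argument works with hypersurfaces and also has two stages. Moves below the middle index place two given pages inside a third one, which differs from each of them by $k$--handles only. These handles are then rearranged with the help of new ones, supplied by Hopf plumbings.

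Some ingredients have earlier sources. Enlarging a Seifert surface to a fiber goes back to Stallings \cite{St}. Over $\Z$, the relation between plumbing and triangular Seifert matrices is used in \cite{Li, MM}. The class $d$ is a torsion in which the lifts of the cells are retained, as in Turaev's theory of Euler structures \cite{Tu}.

In \S\ref{section2}, we recall simple pages and Hopf plumbing. In \S\ref{section3}, we introduce the Seifert form of a hypersurface relative to a page, and we define $d$ and $\varepsilon$. In \S\ref{section4}, we describe our always-realizable moves, and in \S\ref{section5} we treat the handles of the middle index. The main theorem is proved in \S\ref{section6}. Finally, \S\ref{section7} contains the application to Lefschetz fibrations.

We work in the smooth category and round corners without comment. The manifold $M$ is closed, connected and oriented, of dimension $m=2k+1$ with $k \geq 3$. We put $\pi=\pi_1(M)$ and $\Lambda=\Z[\pi]$, with the involution $\bar g=g^{-1}$. Homology has coefficients in $\Lambda$ unless others are indicated. The units $\pm g$, $g \in \pi$, generate a subgroup of $K_1(\Lambda)$ isomorphic to $\{\pm1\}\times H_1(M;\Z)$, and the quotient by this subgroup is the Whitehead group $\Wh(\pi)$. For torsion we refer to \cite{Mi}.

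\section{Simple pages and Hopf plumbing}\label{section2}

\begin{defn}
A \emph{ribbon} is a compact co-oriented hypersurface $Q \subset M$ that has a handle decomposition without handles of index greater than $k$. A ribbon $P$ is a \emph{simple page} if there is a fibration $\theta : M\setminus\partial P \to \R/\Z$ with the following properties: it is the angular coordinate on a tubular neighborhood $\partial P\times D^2$, we have $\theta^{-1}(0)=\Int P$, and $\theta$ increases in the positive normal direction of $P$.
\end{defn}

From now on, ``page'' means ``simple page''. For a subset or a chain $x$ of a ribbon $Q$, we write $x^+$ for its push-off in the positive normal direction. This defines a map $j_Q : Q \to M\setminus Q$.

A ribbon $Q$ has a spine of dimension at most $k$. By general position, $(Q,\partial Q)$ is $(k-1)$--connected and $(M,M\setminus Q)$ is $k$--connected. If $P$ is a page, then $j_P$ is a homotopy equivalence, and hence $(M,P)$ is $k$--connected. In particular, $P$ and $\partial P$ are connected and have fundamental group $\pi$.

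\begin{rk}
Pages exist in every $M$. Indeed, in the open book of \cite[Theorem~6.3]{Sa}, the page is built on a collar of the binding from handles of index at least $k$ (see the proof of \cite[Lemma~7.1]{Sa}). The dual handles have index at most $k$.
\end{rk}

\begin{lem}\label{lem:page}
Let $Q$ be a connected ribbon such that $\pi_1(Q)\to\pi$ is an isomorphism. Then $Q$ is a page if and only if $j_Q$, regarded as a map to the compact exterior of $Q$, is a simple homotopy equivalence.
\end{lem}

\begin{proof}
The exterior is a cobordism between two copies of $Q$, with a given product structure along its side. The ribbon $Q$ is a page if and only if this product structure extends. Both ends carry the fundamental group of the exterior, and $m \geq 7$, so the $s$--cobordism theorem \cite{Ke} applies.
\end{proof}

A handle attached to a ribbon inside $M$ is determined up to isotopy by its core together with a normal vector field along the core. The core has to leave the ribbon tangentially, and the field has to agree with the positive normal along the boundary of the core.

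\begin{defn}\label{def:hopf}
Let $P$ be a page and $D\subset P$ a properly embedded $k$--disk. Transport $D$ through the fibers $0\leq\theta\leq1/2$, keeping $\partial D$ fixed. It sweeps out an embedded $(k+1)$--disk $\Delta$, whose boundary is a sphere $s=D\cup c$ with $c$ in the fiber $\theta=1/2$. The normal fields that make $c$ the core of a handle are classified by $\pi_k(S^k)\cong\Z$, and they are distinguished by the linking number of $s^+$ with $s$. When this number is $\pm1$, the union of $P$ and the handle is called a \emph{Hopf plumbing} of $P$ along $D$.

A neighborhood of $s$ in the new ribbon is isotopic either to the Milnor fiber of $z_0^2+\cdots+z_k^2$, placed in a ball of $M$, or to its mirror image. The plumbing is \emph{positive} in the first case and \emph{negative} in the second. We choose the sign convention for linking and intersection numbers so that the positive case has linking number $+1$.

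A \emph{stabilization} of $P$ is a ribbon isotopic to the result of finitely many Hopf plumbings. It is \emph{positive} if all these plumbings are positive.
\end{defn}

It is well known that a Hopf plumbing of a page is a page (see \cite{OP}). This also follows from Lemma~\ref{lem:form}~(1) below.

\section{Relative Seifert forms}\label{section3}

We call a ribbon $Q$ a \emph{$k$--extension} of a ribbon $P$ if $Q$ is obtained from $P$ by attaching a collar and some $k$--handles inside $M$, compatibly with the co-orientation.

Let $P$ be a page and $Q$ a $k$--extension of $P$. The module $H=H_k(Q,P)$ is free, and the handles, once oriented and lifted to the universal cover, form a basis. Every change of basis by permutations and elementary matrices is realized by reordering and sliding the handles.

Let $x$ and $y$ be relative cycles representing elements of $H$. Since $P^+\to M\setminus P$ is a homotopy equivalence, there is a $(k+1)$--chain $\gamma$ in $M\setminus P$ such that $\partial\gamma-x^+$ is a chain in $P^+$. We define the \emph{Seifert form of $Q$ relative to $P$} by the equivariant intersection number
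$$A(x,y)=\gamma\cdot y\in\Lambda .$$
In homological terms, $x\mapsto A(x,\,\cdot\,)$ is the composite
\begin{equation}\label{eq:adj}
H\longrightarrow H_k(M\setminus Q,P^+)\cong H_{k+1}(M\setminus P,M\setminus Q)\cong H^* .
\end{equation}
Here the first map is induced by $j_Q$, the first isomorphism comes from the exact sequence of the triple, and the second is duality. Thus $A$ is well defined, and $A(xa,yb)=\bar a A(x,y) b$ for $a,b\in\Lambda$. We also write $A$ for the matrix $(A(x_i,x_j))$ in the basis given by the handles. If some handles are omitted, then $A$ is replaced by the corresponding principal submatrix.

Next we define a torsion. Fix a based free chain complex $C(M)$ by triangulating $M$ and lifting the simplices. For a connected ribbon $Q$ with $\pi_1(Q)\cong\pi$, choose $C(Q)$ in the same way, or from a handle decomposition. Let $C(M,Q)$ be the algebraic mapping cone of $C(Q)\to C(M)$, and let
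$$E(Q)=C(M,Q)^{m-*}$$
be its dual, with the dual basis. Poincar\'e--Lefschetz duality identifies $E(Q)$ with the chain complex of the exterior of $Q$ by a simple equivalence. Hence $j_Q$ induces a chain map $\varphi_Q : C(Q)\to E(Q)$.

If $Q$ is a page, then the torsion $\tau(Q)\in K_1(\Lambda)/\{\pm1\}$ of $\varphi_Q$ vanishes in $\Wh(\pi)$. Therefore
$$\tau(Q)\in H_1(M;\Z).$$
It does not depend on the choice of $C(Q)$. Indeed, two choices are related by an equivalence with some torsion $u\in H_1(M;\Z)$. The induced equivalence of cones has torsion $-u$. Its dual, which goes in the opposite direction, has torsion $(-1)^m\overline{(-u)}=-u$, because $m$ is odd and $\bar u=-u$. So the changes in the source and in the target of $\varphi_Q$ cancel. A change of $C(M)$ alters $\tau(Q)$ by an amount independent of $Q$.

\begin{lem}\label{lem:form}
Let $Q$ be a $k$--extension of a page $P$, with matrix $A$.
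\begin{enumerate}
\item The ribbon $Q$ is a page if and only if $A$ is invertible and its class in $\Wh(\pi)$ is trivial. In that case $\tau(Q)-\tau(P)=\eta[A]$ in $K_1(\Lambda)/\{\pm1\}$, where the sign $\eta$ depends only on $k$.
\item Suppose that the union $Q'$ of $P$ and the first $r$ handles is a page, and write $A=\left(\begin{smallmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{smallmatrix}\right)$ with $A_{11}$ of size $r$. Then the matrix of $Q$ relative to $Q'$ is the Schur complement $A_{22}-A_{21}A_{11}^{-1}A_{12}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take for $C(Q)$ the complex $C(P)$ with $H$ adjoined in degree $k$. Then there is a based exact sequence
$$0\to H^*\to E(Q)\to E(P)\to0,$$
with $H^*$ in degree $k$. The composite $C(P)\to C(Q)\to E(Q)\to E(P)$ is homotopic to $\varphi_P$. Hence $\varphi_Q|_{C(P)}$ and the inclusion of $H^*$ define a chain equivalence $C(P)\oplus H^*\to E(Q)$ with torsion $\tau(P)$.

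Under this equivalence, $\varphi_Q$ becomes a map that is the identity on $C(P)$ and induces \eqref{eq:adj} on the quotients. So $\varphi_Q$ is an equivalence if and only if $A$ is invertible. Its torsion is then $\tau(P)$ plus $(-1)^k$ times the class of \eqref{eq:adj}. The matrix of \eqref{eq:adj} is $A$ up to conjugate transposition, an operation that preserves $H_1(M;\Z)$ and acts on it by $-1$. Now apply Lemma~\ref{lem:page}.

(2) Put $H'=H_k(Q',P)$ and let $x\in H$. As $A_{11}$ is invertible, there is a unique $\tilde x\in x+H'$ with $A(\tilde x,H')=0$. The class of $\tilde x^+$ in $H_k(M\setminus Q',P^+)\cong (H')^*$ is zero, so the chain $\gamma$ for $\tilde x$ can be chosen in $M\setminus Q'$. The same chain computes the form relative to $Q'$ on the class of $x$. That form is therefore $(x,y)\mapsto A(\tilde x,y)$, which is the Schur complement.
\end{proof}

For a page $P$, let $V(P)$ be the kernel of $H_k(P;\R)\to H_k(M;\R)$. Linking numbers identify the kernel of $H_k(M\setminus P;\R)\to H_k(M;\R)$ with $V(P)^*$. Since $j_P$ is a homotopy equivalence, the real bilinear form $\operatorname{lk}(x^+,y)$ on $V(P)$ is nondegenerate.

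\begin{defn}
For pages $P$ and $P'$, we put
$$d(P,P')=\eta\,(\tau(P')-\tau(P))\in H_1(M;\Z).$$
We let $\varepsilon(P)\in\{\pm1\}$ be the sign of the determinant of $\operatorname{lk}(x^+,y)$ on $V(P)$, with $\varepsilon(P)=1$ if $V(P)=0$.
\end{defn}

Both are isotopy invariants, and $d(P,P'')=d(P,P')+d(P',P'')$.

\begin{lem}\label{lem:class}
If a page $Q$ is a $k$--extension of a page $P$, with matrix $A$, then the class of $A$ in $\{\pm1\}\times H_1(M;\Z)\subset K_1(\Lambda)$ is
$$(\varepsilon(P)\varepsilon(Q),\ d(P,Q)).$$
In particular, a positive Hopf plumbing preserves both invariants, while a negative one preserves $d$ and reverses $\varepsilon$.
\end{lem}

\begin{proof}
The second component is given by Lemma~\ref{lem:form}~(1). The first is the determinant of the image of $A$ under the augmentation $\Lambda\to\Z$.

As $(M,P)$ is $k$--connected, we have $V(P)\subset V(Q)$, with quotient $H_k(Q,P;\R)$. Consider the complement of $V(P)$ consisting of those $x\in V(Q)$ with $\operatorname{lk}(x^+,V(P))=0$. For such an $x$, the cycle $x^+$ bounds a real chain in $M\setminus P$, so the linking form on this complement is the augmentation of $A$. The linking form on $V(Q)$ is thus block triangular, and the formula follows.

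For a Hopf plumbing, the handle is represented by $s$, and $A=(\pm1)$.
\end{proof}

\section{Always-realizable moves}\label{section4}

The moves in this section attach handles to a ribbon. As with the moves of \cite{Sa}, their availability does not depend on how the rest of the ribbon is knotted. We begin below the middle index.

\begin{lem}\label{lem:low}
Let $P$ be a page and $R'$ a ribbon. After an isotopy of $R'$, there is a $k$--extension $R$ of $P$ that contains $R'$. If $R'$ is a page, then $R$ can be chosen to be a $k$--extension of $R'$ as well.
\end{lem}

\begin{proof}
The spines of $P$ and $R'$ are disjoint in general position, so we may assume that $P\cap R'=\emptyset$. We treat the handles of $R'$ of index at most $k-1$ one at a time, in increasing order of the index, and we attach a cancelling partner to each.

Let $R_1$ be the union of $P$, $R'$ and the partners attached so far. Inductively, $P$ together with the handles already treated and their partners forms a copy $N$ of $P$ with a collar attached. Let $e$ be the next handle, of index $j\leq k-1$.

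Since $(M,N)$ is $k$--connected and $(N,\partial N)$ is $(k-1)$--connected, the core of $e$ is homotopic in $M$, relative to its boundary, into $\partial N$. Hence there is a $j$--sphere $\sigma\subset\partial(N\cup e)$ that runs once over $e$ and is null-homotopic in $M$. As $2j<2k-1$ and $j+(k-1)<2k-1$, we may take $\sigma$ to be embedded and disjoint from the remaining handles of $R'$. Thus $\sigma\subset\partial R_1$.

Because $(M,M\setminus R_1)$ is $k$--connected and $2(j+1)<m$, the sphere $\sigma$ bounds an embedded disk that leaves $R_1$ tangentially and is otherwise disjoint from it. The positive normal extends to a normal field on this disk, since $\pi_j(S^{2k-j-1})=0$. So the disk is the core of a $(j+1)$--handle in $M$, and this handle cancels $e$.

At the end we add a collar. We obtain a ribbon $R$ which is a $k$--extension of $P$, its $k$--handles being those of $R'$. It is also obtained from $R'$ by attaching handles of index at most $k$, namely the handles of $P$ and the partners.

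Now suppose that $R'$ is a page. The inclusions of $R'$ and $R$ in $M$ are $k$--connected, so $(R,R')$ is $(k-1)$--connected. Consider the cobordism $C=R\setminus\Int R'$, of dimension $2k\geq6$. The inclusion $\partial R'\to C$ induces an isomorphism of fundamental groups, and $H_j(C,\partial R')=0$ for $j\leq k-1$.

We apply handle trading \cite{Ke, Wa}: if $j\leq k-1$ and there are no handles of index less than $j$, then each $j$--handle can be cancelled against an additional, trivially attached $(j+1)$--handle. For $j\leq k-2$, we introduce this handle together with a cancelling $(j+2)$--handle. This does not change $C$, and all indices remain at most $k$. For $j=k-1$, we actually attach the trivial $k$--handle to $R$, by forming the boundary connected sum with a small copy of $S^k\times D^k$ in $M$. The resulting ribbon is a $k$--extension of both $P$ and $R'$.
\end{proof}

The other two moves concern the middle index.

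\begin{lem}\label{lem:plumb}
Let a page $Q$ be a $k$--extension of a page $P$, with basis $x_1,\ldots,x_n$, and let $\ell_1,\ldots,\ell_n\in\Lambda$ be arbitrary. Then there is a Hopf plumbing $\widehat Q$ of $Q$, of either prescribed sign, such that $H_k(\widehat Q,P)$ has a basis of handles $x_1,\ldots,x_n,s$ with
$$A(x_i,s)=\ell_i,\qquad A(s,x_i)=0,\qquad A(s,s)=\pm1 .$$
\end{lem}

\begin{proof}
Take for $D$ a band sum of parallel copies of the cocores of the handles, along arcs in $\partial Q$. (For the empty sum, take a small boundary-parallel disk.) Then $D\cap P=\emptyset$. Since $\pi_1(\partial Q)\cong\pi$, the intersection numbers of $D$ with the $x_i$ can be prescribed arbitrarily in $\Lambda$.

Plumb along $D$, and let $s=\partial\Delta$ be as in Definition~\ref{def:hopf}. The class of $s$ differs from that of the new handle by a combination of the $x_i$, so it is a handle after some slides. The sphere $s^+$ bounds a disk in $M\setminus Q$, obtained from $\Delta$. Hence $A(s,x_i)=0$, and $A(s,s)=\pm1$ by the definition of the plumbing.

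If $\gamma$ is the chain used for $x_i$, then $\gamma\cdot s=\pm\,\partial\gamma\cdot\Delta$. The disk $\Delta$ misses $P$ and $P^+$, so this is $\pm\,x_i^+\cdot\Delta$. Up to a fixed sign, it is the intersection number of $x_i$ with $D$ in $Q$.
\end{proof}

\begin{lem}\label{lem:complete}
Let $R$ be a $k$--extension of a page $P$. Then some $k$--extension $Q$ of $R$ is a page with $d(P,Q)=0$ and $\varepsilon(Q)=\varepsilon(P)$.
\end{lem}

\begin{proof}
Let $x_1,\ldots,x_n$ be the handles of $R$, and let $A_0$ be the matrix. For each $i$, take a small $(k+1)$--disk $\Delta_i$ transverse to the core of $x_i$ and containing its cocore in the interior. Then $y_i=\partial\Delta_i$ is disjoint from $R$. Thicken $y_i$ to a ribbon $y_i\times D^k$ whose positive normal points into $\Delta_i$, and join it to $R$ by a boundary connected sum. This amounts to attaching one $k$--handle.

Computing with the disks $\Delta_i$ as in the preceding proof, we find that the new matrix, in the basis $x_1,\ldots,x_n,y_1,\ldots,y_n$ with suitable lifts and orientations, is
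$$\begin{pmatrix}A_0&\pm I\\ \pm I&0\end{pmatrix}.$$
It is invertible, and its class in $K_1(\Lambda)$ is $\pm1$. By Lemma~\ref{lem:form}~(1), the new ribbon is a page. If the class is $-1$, perform one negative Hopf plumbing. Lemma~\ref{lem:class} completes the proof.
\end{proof}

\section{Handles of the middle index}\label{section5}

We first show that Hopf plumbings can be recognized algebraically.

\begin{lem}\label{lem:one}
Let $Q$ be a $k$--extension of a page $P$ with a single handle and with $A=(1)$. Then $Q$ is isotopic to a positive Hopf plumbing of $P$.
\end{lem}

\begin{proof}
Use the fibration of $P$ to identify $M\setminus P$ with $\Int P\times(0,1)$, and call the last coordinate the height. Let $c$ be the core of the handle and $\nu$ its normal field. We may assume that $c$ lies at height $1/2$ near $\partial c$, where $\nu$ points downward.

After a small isotopy, the projection of $c$ to $P$ is an immersion with transverse double points. At a double point $p$, the two sheets are ordered by their heights. So $p$ has a well-defined sign $e_p$, and a well-defined element $g_p\in\pi$ given by a path in $c$ between the upper and the lower sheet.

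To compute $A(c,c)$, take for $\gamma$ the track of $c^+$ as it is pushed down to $P^+$. This track meets $c$ once near each double point. It also meets $c$ where $\nu$ points upward modulo the tangent plane of $c$, and each such point contributes $\pm1$. Therefore
$$1=A(c,c)=n\pm\sum_p e_p\,g_p$$
for some integer $n$. Thus, for each $g\neq1$, the signs of the double points with $g_p=g$ add up to zero. An isotopy of $c$ can create a local kink in the projection, which is a double point with $g_p=1$ and with either sign. So we may assume that the signs add up to zero for $g=1$ too.

Take two double points with the same group element and opposite signs. Join their upper preimages by an arc in $c$, and their lower preimages by a disjoint arc, avoiding the other double points. By changing heights only, arrange that the first arc lies entirely higher than the second. The projections of the two arcs form a null-homotopic loop in $P$. Since $k\geq3$, this loop bounds a Whitney disk whose interior misses the projection of $c$. The Whitney move, performed without changing heights, is an isotopy of $c$ that removes the two double points.

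Eventually the projection is an embedding, and a vertical isotopy moves $c$ into the fiber $\theta=1/2$. All these isotopies extend to ambient isotopies fixing $P$. The handle is now as in Definition~\ref{def:hopf}, and the linking number is $A(c,c)=1$.
\end{proof}

The next proposition is the main step. Each additional Hopf plumbing allows us to perform one elementary column operation on the Seifert matrix.

\begin{prop}\label{prop:main}
Let a page $Q$ be a $k$--extension of a page $P$, with $d(P,Q)=0$ and $\varepsilon(Q)=\varepsilon(P)$. Then finitely many positive Hopf plumbings turn $Q$ into a positive stabilization of $P$.
\end{prop}

\begin{proof}
Let us call a square matrix over $\Lambda$ \emph{reduced} if Gaussian elimination, carried out in the given order, has all pivots equal to $1$. In other words, each leading principal submatrix is invertible, and its Schur complement in the next one is $1$. The empty matrix is reduced.

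By Lemma~\ref{lem:class}, the matrix of $Q$ is trivial in $K_1(\Lambda)$. Positive plumbings as in Lemma~\ref{lem:plumb}, with all $\ell_i=0$, add an identity block to it. So we may assume that it is a product of elementary matrices, of size $n$ say.

Suppose that at some stage the basis is $x_1,\ldots,x_n,t_1,\ldots,t_q$, that the submatrix $X=(A(x_i,x_j))$ is invertible, and that the Schur complement $S$ of $X$ is reduced. Initially this holds with $q=0$. Let $a\neq b$ and $\lambda\in\Lambda$, and let $E_{ab}$ denote the matrix unit. We claim that one positive plumbing replaces $X$ by
$$X'=X(I+\lambda E_{ab})$$
and keeps the Schur complement reduced.

By Lemma~\ref{lem:plumb}, we can add a handle $s$ with
$$A(x_i,s)=X_{ia}\lambda-\delta_{ib},\qquad A(t_i,s)=0,\qquad A(s,x_i)=A(s,t_i)=0,\qquad A(s,s)=1 .$$
Slide $x_b$ over $s$; that is, put $x_i'=x_i+s\,\delta_{ib}$. Then
$$A(x_i',x_j')=X_{ij}+X_{ia}\lambda\,\delta_{jb},\qquad A(x_i',s)=X_{ia}\lambda,\qquad A(s,x_j')=\delta_{jb}.$$
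So the submatrix on the $x_i'$ is $X'$. Let $e_1,\ldots,e_n$ be the standard column vectors. The Schur complement of $X'$ in the submatrix on $x_1',\ldots,x_n',s$ is
$$1-e_b^{T}(X')^{-1}Xe_a\lambda=1-e_b^{T}(I-\lambda E_{ab})e_a\lambda=1 .$$
The elements $x_1',\ldots,x_n',s$ span the same submodule as $x_1,\ldots,x_n,s$. Since $A(s,x_i)$, $A(s,t_i)$ and $A(t_i,s)$ all vanish, the Schur complement of this submodule is still $S$. Hence, for the ordered basis $x_1',\ldots,x_n',s,t_1,\ldots,t_q$, the Schur complement of $X'$ is reduced. This proves the claim.

After finitely many such steps we reach $X=I$, and then the whole matrix is reduced. Let $P_i$ be the union of $P$ and the first $i$ handles. Its matrix is a product of a lower and an upper unitriangular matrix, so $P_i$ is a page by Lemma~\ref{lem:form}~(1). By Lemma~\ref{lem:form}~(2), the matrix of $P_{i+1}$ relative to $P_i$ is $(1)$. By Lemma~\ref{lem:one}, $P_{i+1}$ is isotopic to a positive Hopf plumbing of $P_i$ for every $i$.
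\end{proof}

\section{Stable equivalence of pages}\label{section6}

We can now answer Problem~\ref{prob1}.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected oriented manifold of dimension $2k+1\geq7$, and let $P$ and $P'$ be simple pages in $M$.
\begin{enumerate}
\item The pages $P$ and $P'$ have a common positive stabilization if and only if $d(P,P')=0$ and $\varepsilon(P)=\varepsilon(P')$.
\item They have a common stabilization if and only if $d(P,P')=0$. At most one negative plumbing is needed.
\item For every $\alpha\in H_1(M;\Z)$ and $e\in\{\pm1\}$, there is a simple page $P''$ with $d(P,P'')=\alpha$ and $\varepsilon(P'')=e$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions in (1) and (2) are necessary by Lemma~\ref{lem:class}.

Suppose that $d(P,P')=0$ and $\varepsilon(P)=\varepsilon(P')$. By Lemma~\ref{lem:low}, after an isotopy of $P'$, the two pages have a common $k$--extension $R$. By Lemma~\ref{lem:complete}, we can enlarge $R$ to a page $Q$ that has the same invariants as $P$, and hence as $P'$. This page is still a $k$--extension of both.

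By Proposition~\ref{prop:main}, positive plumbings turn $Q$ into a positive stabilization $Q_1$ of $P$. The page $Q_1$ is a $k$--extension of $P'$ with the same invariants as $P'$. By the proposition again, positive plumbings turn $Q_1$ into a positive stabilization $Q_2$ of $P'$. Then $Q_2$ is a positive stabilization of both $P$ and $P'$, which proves (1).

If $d(P,P')=0$ and the signs differ, perform one negative plumbing on $P$ and apply (1). This proves (2).

For (3), let $u=\pm g$ be any unit with $g\in\pi$. Perform a positive plumbing on $P$, with handle $x$, so that $A(x,x)=1$. By Lemma~\ref{lem:plumb}, perform a second one with $A(x,s)=u-2$. After a slide, $x+s$ is a handle, and $A(x+s,x+s)=u$. By Lemma~\ref{lem:form}~(1), the union $P''$ of $P$ and this handle is a page. By Lemma~\ref{lem:class}, its invariants relative to $P$ are the sign of $u$ and the homology class of $g$.
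\end{proof}

\begin{cor}\label{cor:sc}
If $H_1(M;\Z)=0$, then any two simple pages have a common stabilization, and there are exactly two classes under positive stabilization. If $M$ is simply connected, the same holds for open books with simple pages, considered with their fibrations up to isotopy.
\end{cor}

\begin{proof}
The first assertion is a special case of Theorem~\ref{thm:main}. Two fibrations with the same page $P$ differ by a pseudo-isotopy of $P$ relative to $\partial P$. If $M$ is simply connected, then so is $P$, and $\dim P\geq6$. By Cerf's theorem \cite{Ce}, in the form for compact manifolds with boundary \cite{HW}, such a pseudo-isotopy is isotopic to the identity.
\end{proof}

\begin{rk}
In dimension three, the classes under positive stabilization are as numerous as the contact structures. In contrast, when $\dim M\geq7$ and $H_1(M;\Z)=0$, the Weinstein pages of all contact structures on $M$ fall into at most two smooth classes. This does not conflict with \cite{BHH}, since our plumbing disks need not be Lagrangian.
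\end{rk}

\begin{rk}
If $\pi$ is nontrivial, then a page determines its fibration only up to pseudo-isotopy. We do not know whether the obstructions of \cite{HW} to isotopy of the fibrations can always be removed by further plumbings. Our proof also does not cover dimension five, where the Whitney trick in the page is unavailable.
\end{rk}

\section{Relation to Lefschetz fibrations}\label{section7}

The same moves show that the positive stabilizations of a single page contain all ribbons.

\begin{prop}\label{prop:ribbon}
Let $P$ be a simple page in $M$. Then every ribbon in $M$ is contained in a positive stabilization of $P$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:low}, Lemma~\ref{lem:complete} and Proposition~\ref{prop:main}, in this order. Apart from an initial isotopy, each of them only enlarges the ribbon.
\end{proof}

Let $W$ be a compact oriented $(2k+2)$--manifold with boundary. By a \emph{Lefschetz fibration} we mean a map $W\to D^2$ that is a fiber bundle away from finitely many interior critical points, each given by $z_0^2+\cdots+z_k^2$ in orientation preserving coordinates. It induces an open book on $\partial W$ whose page is a regular fiber. We use two standard facts.
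\begin{itemize}
\item[(L1)] There is a co-oriented hypersurface $B\subset S^k\times D^{k+1}$, a disk bundle over $S^k\times\{0\}$, with the following property \cite{Ka}. Suppose that $(k+1)$--handles are attached to $W$, compatibly with the orientations, by disjoint embeddings of $S^k\times D^{k+1}$ that take $B$ into a page and preserve the co-orientation. Then the fibration extends, with one new critical point for each handle.
\item[(L2)] A positive Hopf plumbing of the page is the page of another Lefschetz fibration on $W$. One adds a $k$--handle to the fiber and cancels it by a handle as in (L1); see \cite{vK}. The construction takes place near the plumbing disk, so it requires no symplectic structure on $W$.
\end{itemize}

\begin{thm}\label{thm:lef}
Let $W$ be a compact connected oriented manifold of dimension $2k+2\geq8$ that has a handle decomposition without handles of index greater than $k+1$. Then $W$ admits a Lefschetz fibration over $D^2$.
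\end{thm}

\begin{proof}
Let $W_0$ be the union of the handles of index at most $k$; we may assume that there is only one $0$--handle. We claim that $W_0\cong N\times D^2$, where $N$ is a $2k$--manifold built from handles of index at most $k$.

Argue by induction on the handles, and consider a $j$--handle, $j\leq k$, attached to $N\times D^2$. The pair $(\partial(N\times D^2),\partial N\times\{0\})$ is $(k-1)$--connected and $2(j-1)<2k-1$, so the attaching sphere can be isotoped into $\partial N\times\{0\}$. The framing reduces to $\partial N$, because $\pi_{j-1}(O(2k-j))\to\pi_{j-1}(O(2k+2-j))$ is onto. This proves the claim.

Thus $N$ is a simple page in $\partial W_0$. The images of $B$ under the attaching maps of the $(k+1)$--handles, parametrized compatibly with the orientation of $W$, form a ribbon in $\partial W_0$. By Proposition~\ref{prop:ribbon}, this ribbon lies in a positive stabilization of $N$. By (L2), that stabilization is the page of a Lefschetz fibration on $W_0$. By (L1), the fibration extends over $W$.
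\end{proof}

\begin{rk}
For Weinstein domains, Lefschetz fibrations were constructed by Giroux and Pardon \cite{GP}. Theorem~\ref{thm:lef} is a purely smooth statement, and $W$ need not admit an almost complex structure.
\end{rk}

\end{document}
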